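\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of weak equivalence to Bernoulli shifts]{A Short Proof of Weak Equivalence to Bernoulli Shifts for Algebraic Actions with an $\ell^{2}$ Formal Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite group, and suppose that $f\in M_{n}(\Z(G))\setminus GL_{n}(\Z(G))$ has a square summable convolution inverse. Hayes proved that the action of $G$ on the Pontryagin dual $X_{f}$ of $\Z(G)^{\oplus n}/\Z(G)^{\oplus n}f$ is, modulo its finite kernel, weakly equivalent to a Bernoulli shift. We give a short proof which shows more: the action is a factor of a Bernoulli shift. The factor map is given by one formula, and the image measure is Haar measure because it is translation invariant.
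\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countable, discrete group with integral group ring $\Z(G)$, and put $\T=\R/\Z$. A matrix $f\in M_{n}(\Z(G))$ determines the left module $\Z(G)^{\oplus n}/\Z(G)^{\oplus n}f$, whose Pontryagin dual is denoted by $X_{f}$. The formula $(gx)(a)=x(g^{-1}a)$ makes $G$ act on $X_{f}$ by automorphisms, and these preserve the Haar probability measure $m_{X_{f}}$. Such an action is called a \emph{balanced algebraic action}, or a \emph{principal} one if $n=1$. Our purpose is to give a simple proof of a theorem of Hayes \cite{HayesWE} which compares these actions with the Bernoulli shifts $G\actson (B,\beta)^{G}$.

The comparison uses weak containment, a notion due to Kechris \cite{Kechris}. A probability measure-preserving action $G\actson (X,\mu)$ is \emph{weakly contained} in $G\actson (Y,\nu)$ if, for each measurable map $\phi$ from $X$ to a finite set $A$ and each finite $F\subseteq G$, the law of $(\phi(g^{-1}x))_{g\in F}$ is a limit of laws of $(\psi(g^{-1}y))_{g\in F}$ with $\psi\colon Y\to A$ measurable. Two actions are \emph{weakly equivalent} if each is weakly contained in the other. A factor of an action is weakly contained in it, since $\phi$ can be composed with the factor map.

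Following \cite{HayesWE}, an \emph{$\ell^{2}$ formal inverse} of $f$ is a matrix $\xi\in M_{n}(\ell^{2}(G))$ with $f\xi=\xi f=1$, where entries are multiplied by convolution. We call a Bernoulli shift \emph{nontrivial} if its base measure is not a point mass.

\begin{thm}[Hayes]\label{T:main}
Let $G$ be a countably infinite group, and let $f\in M_{n}(\Z(G))\setminus GL_{n}(\Z(G))$ have an $\ell^{2}$ formal inverse. Then the kernel $N$ of $G\actson X_{f}$ is finite, and $G/N\actson (X_{f},m_{X_{f}})$ is weakly equivalent to every nontrivial Bernoulli shift over $G/N$.
\end{thm}

When the action is faithful, for instance when $G$ has no nontrivial finite normal subgroup, these are Bernoulli shifts over $G$ itself. The kernel is left implicit in the statement of \cite[Theorem 1.1]{HayesWE}, but it appears in the proof there and is explicit in \cite[Theorem 1.3]{HayesMM}. Dividing by it is unavoidable, as we recall at the end of Section \ref{S:WE}. Weak containment in a Bernoulli shift over $G$ holds whatever the kernel is, and we prove it in the following stronger form.

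\begin{thm}\label{T:factor}
Let $G$ be a countable group, and let $f\in M_{n}(\Z(G))$ have an $\ell^{2}$ formal inverse. Then $G\actson (X_{f},m_{X_{f}})$ is a factor of the Bernoulli shift $G\actson (\T^{n},m_{\T^{n}})^{G}$.
\end{thm}

The idea is to split the exact sequence
\[0\longrightarrow X_{f}\longrightarrow (\T^{n})^{G}\overset{T}{\longrightarrow}(\T^{n})^{G}\longrightarrow 0,\qquad Tx=xf^{*}.\]
Lift the coordinates of a Haar random point to $[-\frac12,\frac12)$. The lifts are independent with mean zero, so they can be convolved with $\xi^{*}$, and this gives a measurable equivariant section $s$ of $T$. The map $x\mapsto x-s(Tx)$ lands in $X_{f}$ and commutes with translation by $X_{f}$. It therefore sends Haar measure to Haar measure.

The earlier proofs reach $m_{X_{f}}$ only as a limit. They go back to Bowen \cite{Bowen}, who treated $\ell^{1}$ inverses by convolving the inverse with independent random integers of growing size. For $\ell^{2}$ inverses, Hayes \cite{HayesWE} expresses the Fourier transforms of the approximating measures as infinite products, proves that these converge and depend continuously on $\xi$, and takes two successive weak$^{*}$ limits. His second proof \cite{HayesMM}, which covers more actions, combines a measurable extension of convolution with a max-min theorem proved by taking limits of convolution powers. Our argument needs no approximating measures, no Fourier transforms of measures, and no closure property of weak containment. In addition, \cite{HayesWE} obtains freeness modulo the kernel from mixing and a theorem of Tucker-Drob \cite{TD}, whose proof depends on the Feit--Thompson theorem. We replace this by a direct argument of a few lines. Apart from textbook facts, the only result we use without proof is the theorem of Ab\'ert and Weiss (Theorem \ref{T:AW} below), which plays the same role in \cite{HayesWE}.

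Several of our ingredients are known. Convolution with a summable homoclinic point goes back to Lind and Schmidt \cite{LSHom}. Convolution of a centered i.i.d.\ family with an $\ell^{2}$ vector was brought into this subject in \cite[Section 3]{HayesMM}, which is the closest earlier work. Translation invariance is used to recognize Haar measure in \cite{LSBern}, for a different map. Measurable splittings of extensions by group automorphisms occur, for $G=\Z$, in work of Lind \cite{Lind}, and our factor map is an infinite-dimensional analogue of Babai's rounding to a lattice \cite{Babai}. Proposition \ref{P:homoclinic} and its proof are standard (see \cite[Proposition 2.3]{HayesWE}). Proposition \ref{P:free} is a special case of Tucker-Drob's theorem, whose proof also uses centralizers. Hayes mentions in \cite{HayesWE} an omitted elementary proof of freeness, so we claim no priority for that step. What appears to be new is the use of $\xi$ to build a section of $T$, and with it Theorem \ref{T:factor}.

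For examples, Theorem \ref{T:factor} applies to every $f$ which is invertible in $M_{n}(\ell^{1}(G))$. This includes each $f\in\Z(G)$ having one coefficient larger in absolute value than the sum of the absolute values of the others. Under orderability hypotheses, such elements and certain harmonic models were shown to give factors of Bernoulli shifts in \cite{HayesHM}. Isomorphisms with Bernoulli shifts were constructed for special families in \cite{LSBern,LiLiu}. Those papers use a finite base, whereas our base is $\T^{n}$.

\section{Preliminaries on homoclinic points and freeness}\label{S:prelim}

We write $n$-tuples of functions on $G$ as row vectors. For such a vector $x$ and a matrix $a$ of real functions on $G$, put
\[(xa)_{j}(g)=\sum_{i=1}^{n}\sum_{h\in G}x_{i}(h)a_{ij}(h^{-1}g),\qquad (a^{*})_{ij}(g)=a_{ji}(g^{-1}).\]
Matrices are multiplied row by row. If at most one factor has infinite support, then all sums are finite, products are associative, and $(ab)^{*}=b^{*}a^{*}$. Since $f$ is real, the real part of an $\ell^{2}$ formal inverse is again one. So we always take $\xi$ to be real, and we have $\xi^{*}f^{*}=(f\xi)^{*}=1$.

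Let $K=(\T^{n})^{G}$, with Haar measure $m_{K}$ and the Bernoulli action $(gx)(h)=x(g^{-1}h)$. The pairing $\ip{x,\alpha}=\sum_{i,g}x_{i}(g)\alpha_{i}(g)$ identifies $\Z(G)^{\oplus n}$ with the dual of $K$, and it satisfies $\ip{xf^{*},\alpha}=\ip{x,\alpha f}$. Hence
\[X_{f}=\ker T,\qquad\text{where } T\colon K\to K,\quad Tx=xf^{*}.\]
The map $T$ is a continuous, $G$-equivariant homomorphism.

A point $x\in X_{f}$ is \emph{homoclinic} if every neighborhood of $0$ contains $hx$ for all but finitely many $h\in G$. In the next two propositions, $G$, $f$ and $N$ are as in Theorem \ref{T:main}.

\begin{prop}\label{P:homoclinic}
The group $X_{f}$ is nonzero, and its homoclinic points are dense.
\end{prop}

\begin{proof}
Consider the subgroup $\Delta=\{\beta\xi^{*}\bmod 1:\beta\in\Z(G)^{\oplus n}\}$ of $K$. It lies in $X_{f}$ because $\beta\xi^{*}f^{*}=\beta$, and its points are homoclinic because $\beta\xi^{*}$ vanishes at infinity. Suppose that $\alpha\in\Z(G)^{\oplus n}$ annihilates $\Delta$. Then the real number $\ip{\beta\xi^{*},\alpha}=\ip{\beta,\alpha\xi}$ is an integer for every $\beta$. Thus $\alpha\xi$ is integer valued and square summable, so it belongs to $\Z(G)^{\oplus n}$. It follows that $\alpha=(\alpha\xi)f$ annihilates $X_{f}$. By duality, $\Delta$ is dense in $X_{f}$. Finally, $\Delta=0$ would force $\xi\in M_{n}(\Z(G))$, contrary to $f\notin GL_{n}(\Z(G))$.
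\end{proof}

\begin{prop}\label{P:free}
The kernel $N$ is finite, and $G/N\actson (X_{f},m_{X_{f}})$ is essentially free.
\end{prop}

\begin{proof}
The stabilizer of a nonzero homoclinic point is finite and contains $N$, so $N$ is finite.

Suppose that $\Fix(g)=\{x\in X_{f}:gx=x\}$ has positive measure. This closed subgroup then has finite index, so it is open. Let $x\neq 0$ be homoclinic. For all $h$ outside a finite set $E$ we have $hx\in\Fix(g)$, that is,
\[h^{-1}gh\in\Stab(x).\]
Since $E$ and $\Stab(x)$ are finite, $g$ has finitely many conjugates, and so its centralizer is infinite. Taking $h\notin E$ in the centralizer gives $gx=x$. Thus $g$ fixes every homoclinic point, and $g\in N$ by density.
\end{proof}

Freeness will be used through the following result.

\begin{thm}[{Ab\'ert--Weiss \cite[Theorem 1]{AW}}]\label{T:AW}
An essentially free, measure-preserving action of a countably infinite group on a standard probability space weakly contains every Bernoulli shift over that group.
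\end{thm}

Nontrivial Bernoulli shifts over an infinite group are essentially free, so in particular they are all weakly equivalent.

\section{Bernoulli Factors and Weak Equivalence}\label{S:WE}

We first construct the section of $T$. Here $G$ is any countable group, and $\xi$ is a real $\ell^{2}$ formal inverse of $f\in M_{n}(\Z(G))$.

\begin{lem}\label{L:section}
The map $T$ preserves $m_{K}$, and there is a Borel map $s\colon K\to K$ such that, for almost every $y\in K$,
\[Ts(y)=y\qquad\text{and}\qquad s(ty)=ts(y)\ \text{ for all }t\in G.\]
\end{lem}

\begin{proof}
For $y\in K$, let $\widetilde{y}_{i}(h)$ be the representative of $y_{i}(h)$ in $[-\frac12,\frac12)$. The functions $y\mapsto\widetilde{y}_{i}(h)$ are independent with mean zero and variance $\frac{1}{12}$, so they are orthogonal vectors of equal length in $L^{2}(K,m_{K})$. As $\xi$ is square summable, each of the series
\[S(y)_{j}(g)=\sum_{i=1}^{n}\sum_{h\in G}\widetilde{y}_{i}(h)\,(\xi^{*})_{ij}(h^{-1}g)\qquad (1\leq j\leq n,\ g\in G)\]
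converges unconditionally in $L^{2}(K,m_{K})$. Choose real-valued Borel representatives of these countably many functions, and put $s(y)=S(y)\bmod 1$.

Each $t\in G$ preserves $m_{K}$, and the substitution $h\mapsto th$ in the series gives $S(ty)_{j}(g)=S(y)_{j}(t^{-1}g)$ almost everywhere. So $s$ is equivariant almost everywhere. Each coordinate of $S(y)f^{*}$ is a finite linear combination of the series above. Adding them term by term, we get
\[(S(y)f^{*})_{j}(g)=\sum_{i=1}^{n}\sum_{h\in G}\widetilde{y}_{i}(h)\,(\xi^{*}f^{*})_{ij}(h^{-1}g)=\widetilde{y}_{j}(g)\]
almost everywhere. Since $f^{*}$ has integer coefficients, reduction mod $1$ yields $Ts(y)=y$.

In particular, the closed set $T(K)$ has full measure, so it equals $K$. A continuous surjective endomorphism of a compact group preserves Haar measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:factor}]
Define a Borel map $\Theta\colon K\to K$ by
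\[\Theta(x)=x-s(Tx).\]
Because $T$ preserves $m_{K}$, the identities of Lemma \ref{L:section} hold at $y=Tx$ for almost every $x$. For such $x$ we have $\Theta(tx)=t\Theta(x)$ for all $t\in G$, and $T\Theta(x)=Tx-Tx=0$. Thus $\Theta$ is equivariant almost everywhere, and $\Theta_{*}m_{K}$ is a probability measure on $X_{f}$.

If $z\in X_{f}$, then $T(x+z)=Tx$, and so
\[\Theta(x+z)=\Theta(x)+z\qquad\text{for every }x\in K.\]
The measure $m_{K}$ is invariant under translation by $z$, hence so is $\Theta_{*}m_{K}$. By uniqueness of Haar measure, $\Theta_{*}m_{K}=m_{X_{f}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:free}, $N$ is finite and the infinite group $G/N$ acts essentially freely on $X_{f}$. By Theorem \ref{T:AW}, this action weakly contains every Bernoulli shift over $G/N$.

For the converse, sum the coefficients of $f$ and $\xi$ over the cosets of $N$. As $N$ is finite and normal, this gives $f'\in M_{n}(\Z(G/N))$ and $\xi'\in M_{n}(\ell^{2}(G/N))$ with $f'\xi'=\xi'f'=1$. Let $\pi\colon G\to G/N$ be the quotient map. Every point of $X_{f}$ is fixed by $N$, so it has the form $x'\circ\pi$ with $x'\in(\T^{n})^{G/N}$. The identity $(x'\circ\pi)f^{*}=(x'(f')^{*})\circ\pi$ now shows that $x'\mapsto x'\circ\pi$ is an equivariant isomorphism of compact groups $X_{f'}\to X_{f}$. By Theorem \ref{T:factor} for $f'$, the action $G/N\actson (X_{f},m_{X_{f}})$ is a factor of a Bernoulli shift over $G/N$. It is therefore weakly contained in that shift, and hence in every nontrivial one.
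\end{proof}

We finish with two remarks, neither of which is needed above.

First, $N$ can be nontrivial; examples of the following kind appear in \cite{HayesHM}. Let $G=\Z\times\{1,t\}$ with $t^{2}=1$, and let $f=2+t$, whose inverse is $(2-t)/3$. Since $t$ is central and $(t-1)f=t-1$, the element $t$ acts trivially on $X_{f}$. Every map $\psi$ on $X_{f}$ then satisfies $\psi(x)=\psi(t^{-1}x)$, so $G\actson X_{f}$ weakly contains no nontrivial Bernoulli shift over $G$. This is why Theorem \ref{T:main} has to be stated for $G/N$.

Second, Ornstein and Weiss \cite{OW} proved that an essentially free factor of a Bernoulli shift over a countably infinite amenable group is isomorphic to a Bernoulli shift. So for amenable $G$, the proof of Theorem \ref{T:main} shows that $G/N\actson (X_{f},m_{X_{f}})$ is itself isomorphic to a Bernoulli shift.

\end{document}
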